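# On the Szegő–Weinberger inequality for the $p$-Laplacian in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every sufficiently large finite $p$, the disc is the unique maximizer of the first nontrivial Neumann eigenvalue of the $p$-Laplacian among planar domains of given area. No convexity, symmetry or topological assumption is needed. The same holds for $p$ close to $2$, and for every $p\in(1,\infty)$ among centrally symmetric domains.

## 1. Introduction

Let $1<p<\infty$ and let $\Omega\subset\mathbb R^2$ be a bounded, connected, open set with Lipschitz boundary. The second eigenvalue of the Neumann $p$-Laplacian, that is, the first nontrivial one, is

$$
\mu_p(\Omega)=\min\left\{\frac{\int_\Omega|\nabla v|^p}{\int_\Omega|v|^p}\;:\;v\in W^{1,p}(\Omega)\setminus\{0\},\ \int_\Omega|v|^{p-2}v=0\right\}.\tag{1.1}
$$

If $\Omega^\sharp$ is a disc with the same area as $\Omega$, the Szegő–Weinberger inequality reads

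$$
\mu_p(\Omega)\le\mu_p(\Omega^\sharp),\qquad\text{with equality only if $\Omega$ is a disc.}\tag{1.2}
$$

It is classical for $p=2$ [15, 18]. Its validity for other exponents is an open problem, see [7, 12]. Our main result settles it in the plane for all large $p$.

**Theorem 1.1.** *There exists $p_0<\infty$, independent of $\Omega$, such that (1.2) holds for every $p\ge p_0$ and every $\Omega$.*

Two further cases follow from a simpler version of the argument.

**Theorem 1.2.** *Inequality (1.2) holds*

1. *for every $p\in(1,\infty)$, if $\Omega$ has a centre of symmetry;*
2. *for every $\Omega$, if $|p-2|\le\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant.*

Both theorems rely on a description of the eigenfunctions of the unit disc $B$.

**Theorem 1.3.** *For every $p\in(1,\infty)$, the minimizer of (1.1) in $B$ is unique up to rotations and constant factors. It can be taken odd in $x_1$, even in $x_2$, and positive for $x_1>0$.*

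We do not compute $p_0$ and $\varepsilon_0$. Non-symmetric domains with the remaining values of $p$, and higher dimensions, are not covered.

Earlier work for $p\ne2$ concerns the two endpoints or other constraints. As $p\to\infty$, $\mu_p(\Omega)^{1/p}$ tends to $2/D(\Omega)$, where $D$ is the intrinsic diameter [11, 14]. Amato, Masiello, Nitsch and Trombetti [2] identified the corresponding limit of the second Robin eigenvalue, and found the Neumann value again for small boundary parameters. Hence (1.2) becomes the isodiametric inequality at $p=\infty$. This gives no conclusion at a fixed finite $p$ for domains close to a disc. For $p=1$ and convex planar sets, the inequality is Pólya's fence conjecture, proved in [10]. Brasco, Nitsch and Trombetti [7] obtained a sharp bound for all $p$ on convex sets of given diameter. To our knowledge, (1.2) was not known for any $p\in(1,\infty)\setminus\{2\}$. In the direction of Theorem 1.3, second Dirichlet eigenfunctions of a ball are known to be nonradial [3], with a nodal set that reaches the boundary [5].

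Weinberger places the eigenfunctions of the disc at a single centre, chosen so that all of them satisfy the constraint in (1.1), and then averages. For $p\ne2$ this amounts to infinitely many conditions on one point. We let the centre move as the eigenfunction rotates, along a closed curve obtained from an ordinary differential equation. The motion produces a term equal to the signed area of the curve, and Wirtinger's inequality gives this term the right sign.

We also borrow several familiar tools: polarization [4], Picone's inequality, Weierstrass' field method, Agmon-type estimates, the $P$-function (see [16]), and the study of the set of regular points initiated in [9].

Section 2 collects the preliminary results. Theorems 1.3, 1.2 and 1.1 are proved in Sections 3, 4 and 5, respectively, and Section 6 contains two consequences.

## 2. Notations and Preliminaries

By scaling we assume $|\Omega|=\pi$, and we write $\mu=\mu_p(B)$. Polar coordinates are $(\rho,\theta)$, and $u_1,u_2,u_\rho,u_\theta$ are partial derivatives. We set $s^\pm=\max\{\pm s,0\}$ and

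$$
f(s)=|s|^{p-2}s,\qquad \mathcal E[v]=|\nabla v|^p-\mu|v|^p,\qquad J_D(v)=\int_D\mathcal E[v].
$$

If $\mu_p(\Omega)\ge\mu$, then

$$
J_\Omega(v)\ge0\qquad\text{whenever }\int_\Omega f(v)=0.\tag{2.1}
$$

An *eigenfunction* is a minimizer $u$ of (1.1) in $B$. With $z=|\nabla u|^{p-2}\nabla u$, it satisfies

$$
\int_Bz\cdot\nabla\varphi=\mu\int_Bf(u)\varphi\qquad\text{for all }\varphi\in W^{1,p}(B).\tag{2.2}
$$

Let $\mathcal B(a,b)=|b|^p-|a|^p-p|a|^{p-2}a\cdot(b-a)\ge0$. Then (2.2) gives

$$
J_B(u+\psi)=\int_B\mathcal B(\nabla u,\nabla u+\nabla\psi)-\mu\int_B\mathcal B(u,u+\psi).\tag{2.3}
$$

We use the following known facts.

* One has $u\in C^{1,\alpha}(\overline B)$ [13] and $z\in W^{1,2}(B)$ [8]. By Schauder theory, $u$ is $C^2$ near each point of $\overline B$ where $\nabla u\neq0$. For $p\ge2$, difference quotients give $|\nabla u|^{p-2}|D^2u|^2\in L^1_{\rm loc}(B)$.
* Nonnegative $p$-superharmonic $C^1$ functions satisfy the strong maximum principle and Hopf's lemma [17].
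* $\mu$ is smaller than the first Dirichlet eigenvalue of $B$ [7]. Hence $u$ takes both signs on $\partial B$.
* In a planar domain, a solution of $\operatorname{div}(a\nabla w)+cw=0$, with $a$ bounded and uniformly elliptic and $c\in L^q$ for some $q>1$, vanishes identically if it vanishes on an open set [1].

Finally, if $v_1,v_2\ge0$ are nontrivial and $v_1v_2=0$, then $v_1-bv_2$ is admissible in (1.1) for one $b>0$. Therefore

$$
J_B(v_1)\le0,\ J_B(v_2)\le0\ \Longrightarrow\ J_B(v_1)=J_B(v_2)=0\text{ and $v_1-bv_2$ is an eigenfunction.}\tag{2.4}
$$

### 2.1. Unique continuation

**Lemma 2.1.** *Let $u$ be an eigenfunction and $R=\{x\in B:\nabla u(x)\ne0\}$. The sets $\{u>0\}$, $\{u<0\}$ and $R$ are connected, and $u=0$ a.e. outside $R$. An eigenfunction that coincides with $u$ on an open set where $u\not\equiv0$ is equal to $u$.*

*Proof.* By Hopf's lemma, each nodal domain has a boundary point in $R$. If $\{u>0\}$ had two components $A_1,A_2$, then $u1_{A_1}-bu^-$ would be an eigenfunction by (2.4). It would not be $C^1$ at such a point of $\partial A_2$. So $\{u>0\}$ is connected, and likewise $\{u<0\}$.

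For $t>0$, the set $\{u<t\}$ is connected too. Indeed, testing (2.2) with $t-u$ on one of its components shows that this component meets $\{u<0\}$.

Since $Dz=0$ a.e. on $\{z=0\}$, the equation gives $u=0$ a.e. outside $R$. Moreover, $|D^2u|1_{R\cap\{u>t\}}\in L^1_{\rm loc}(B)$. For $p\le2$ this holds because $\nabla u$ is a Lipschitz function of $z$. For $p>2$ the equation gives $|D^2u|\le C_t|\nabla u|^{p-2}|D^2u|^2$ on that set.

Let $G$ be a component of $R\cap\{u>0\}$. Let $\chi_\epsilon$ be a standard cutoff, equal to $0$ on $[0,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$, and let $h$ be smooth and zero on $(-\infty,t]$. The curl of $1_G\chi_\epsilon(|\nabla u|)\nabla h(u)$ tends to zero in $L^1_{\rm loc}$. Thus $1_G\nabla h(u)$ is the gradient of a function that vanishes on $\{u<t\}$. Letting $h(s)\to s^+$, we obtain a Lipschitz function $\psi_G$ with $\nabla\psi_G=1_G\nabla u$ and $\psi_G=0$ on $\{u\le0\}$.

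Now let $\psi$ be Lipschitz, zero on $\{u\le0\}$, and constant on a component $G'$ of $R\cap\{u>0\}$. Test (2.2) with $1_{G'}\chi_\epsilon(|z|)\psi$. The left side is at most $C\int_{\{0<|z|<2\epsilon\}}|Dz|\to0$, so $\psi=0$ on $G'$.

Applying this to $\psi_G$ and to $u^+-\psi_G$, we find that $\psi_G/u$ equals $1$ on $G$ and $0$ on the other components. This quotient is continuous on the connected set $\{u>0\}$, in which $R$ is dense. Hence $G$ is the only component. The same holds for $R\cap\{u<0\}$, and a nodal point in $R$ joins the two. So $R$ is connected.

Let $v$ be another eigenfunction. Near a point where $\nabla u=\nabla v\ne0$, the difference $u-v$ solves a linear equation as in [1], with $|c|\le C(1+|u|^{p-2})\in L^q$ for some $q>1$. So the interior of $\{u=v\}$ is closed in $R$. If $u=v$ on an open set where $u\not\equiv0$, it follows that $u=v$ on $R$, hence on $\{u\ne0\}$. Exchanging $u$ and $v$ completes the proof. ∎

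### 2.2. Two comparison principles

In $R$, the functions $u,u_1,u_2,u_\theta$ are weak solutions of

$$
-\operatorname{div}(A\nabla\xi)=q\xi,\qquad A=|\nabla u|^{p-2}I+(p-2)|\nabla u|^{p-4}\nabla u\otimes\nabla u,\quad q=\mu f'(u).\tag{2.5}
$$

Both $u$ and $u_\theta$ satisfy the natural boundary condition at points of $\partial B$ where $\nabla u\ne0$. Also $q|\nabla u|\in L^1(B)$. For $p<2$, this follows by testing (2.2) with $\int_0^u(|s|+\epsilon)^{-p(2-p)}ds$, since $p(2-p)<1$.

**Lemma 2.2.** *Let $D\subset R$ be open and connected. Let $\zeta>0$ solve (2.5) in $D$, and let $\xi\in C(\overline D)\cap C^1(D)$ be a subsolution with $0<\xi\le C|\nabla u|$ in $D$. Assume one of the following:*

* *$\xi=0$ on $\partial D$;*
* *$\xi=0$ on $\partial D\cap B$, $\xi\le\zeta$, and $\xi,\zeta$ are linear combinations of $u$ and $u_\theta$.*

*Then $\xi/\zeta$ is constant.*

*Proof.* Use $\varphi=(\xi-\epsilon)^+1_D$ as a test function for $\xi$, and $\varphi^2/\zeta$ for $\zeta$. Subtracting,

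$$
\int_D\zeta^2A\nabla(\varphi/\zeta)\cdot\nabla(\varphi/\zeta)\le\epsilon\int_Dq\varphi\le C\epsilon.
$$

Let $\epsilon\to0$. ∎

**Lemma 2.3.** *Let $u,v$ be eigenfunctions and let $D$ be a component of $\{u>v\}$ in $B$. Let $T_\tau$ be either the group of rotations about the origin, with $D$ containing no full orbit, or a group of translations, with $u=v$ on $\partial D$. Then it is impossible that the derivatives of $u$ and $v$ along the flow are nonpositive in $D$ and nonzero a.e. in $D\cap\{u\ne0\}$ and $D\cap\{v\ne0\}$, respectively.*

*Proof.* Suppose otherwise. Write $u^\tau=u\circ T_\tau$ and

$$
D_\tau=\{x:\ T_sx\in D\text{ for }0\le s\le\tau,\ u^\tau(x)>v(x)\},\qquad\varphi_\tau=(u^\tau-v)1_{D_\tau}.
$$

If $T_sx\in\overline D$ for $0\le s\le\tau$, and $u=v$ at one of these points, monotonicity gives $u^\tau(x)\le v(x)$. Hence $\varphi_\tau$ is Lipschitz. The sets $D_\tau$ decrease, and each $x\in D$ leaves them at a bounded time $\tau(x)>0$, at which $u^{\tau(x)}(x)=v(x)$.

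The function $\psi=\varphi_\tau-\varphi_{\tau+h}$ is $O(h)$ and is an admissible test function for $u^\tau$. Therefore, as in (2.3),

$$
\begin{aligned}
J_D(v+\varphi_{\tau+h})-J_D(v+\varphi_\tau)&=J_{D_\tau}(u^\tau-\psi)-J_{D_\tau}(u^\tau)\\
&\ge\int_{D_\tau\setminus D_{\tau+h}}\mathcal B(\nabla u^\tau,\nabla v)-Ch^{\min\{p,2\}}.
\end{aligned}
$$

Summing over $\tau=0,h,2h,\dots$ and letting $h\to0$ gives

$$
J_D(v)-J_D(u)\ge\int_D\mathcal B\big((\nabla u^\tau)(x)|_{\tau=\tau(x)},\nabla v(x)\big)\,dx.
$$

The same argument for $(-v,-u)$ and the reversed flow gives $J_D(u)\ge J_D(v)$. So the integrand vanishes a.e.

Consequently, on almost every maximal arc of an orbit in $D$, the functions $u$ and $v$ have the same slope at almost every level. Away from level zero their inverses are absolutely continuous, and $u=v$ at both ends of the arc. Thus $u=v$ on the arc, a contradiction. ∎

## 3. The eigenfunctions of the disc

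**Lemma 3.1.** *After a rotation, every eigenfunction $u$ is even in $x_2$, and $u_\theta<0$, $u_1>0$ in $R^+=R\cap\{x_2>0\}$.*

*Proof.* Let $H$ be a half-plane with $0\in\partial H$, and let $x^*$ denote reflection in $\partial H$. The polarization of $u$ equals $\max\{u(x),u(x^*)\}$ in $H$ and the minimum outside $H$. It is again a minimizer. By Lemma 2.1, $u(x)-u(x^*)$ therefore has one sign in $H$.

Since $u$ is not radial, it follows that $\int_Bxu\,dx\ne0$. Rotate this vector to the direction $e_1$. Then $u(x)\ge u(x^*)$ in $H$ whenever $e_1\in\overline H$. So $u$ is even in $x_2$, and $\zeta=-u_\theta\ge0$ for $x_2>0$. By symmetry $R^+$ is connected, and the strong maximum principle for (2.5) gives $\zeta>0$ there.

Let $\xi=\pm u_2-\zeta$. It vanishes on the $x_1$-axis and equals $-(1\pm\cos\theta)\zeta$ on the upper half circle. If $\xi$ were positive somewhere in $R^+$, Lemma 2.2 and connectedness would make it a positive multiple of $\zeta$ in all of $R^+$. This fails near a boundary point where $\zeta>0$. Hence $|u_2|\le\zeta$, and

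$$
x_2u_1=\zeta+x_1u_2\ge(1-|x_1|)\zeta>0\quad\text{in }R^+.\qquad∎
$$

*Proof of Theorem 1.3.* Take $u$ as in Lemma 3.1. The eigenfunction $\tilde u(x)=-u(-x)$ has the same monotonicity properties, and $w=u-\tilde u$ is even in both variables. Suppose $w\not\equiv0$. We show first that every nodal domain $D$ of $w$ meets both axes. Exchanging $u$ and $\tilde u$, we may assume $w>0$ in $D$.

Lemma 2.3, with rotations, shows that $D$ meets the $x_1$-axis.

Suppose next that $D\subset\{x_1>0\}$. In this half-plane $u+\tilde u\ge0$, so $u=\tilde u\ge0$ on $\partial D\cap B$. The connected set $\{\tilde u<0\}$ meets the negative $x_1$-axis, and therefore it is disjoint from $D$.

The functions $v=\tilde u+w1_D$ and $v'=u-w1_D$ thus have negative parts $\tilde u^-$ and $u^-$. Also

$$
J_B(v^+)+J_B(v'^+)=J_B(u^+)+J_B(\tilde u^+)=0.
$$

By (2.4), neither term on the left is negative, so $v^+-b\tilde u^-$ is an eigenfunction for some $b>0$. It equals $u$ in $D$ and $b\tilde u$ in $\{\tilde u<0\}$. Lemma 2.1 gives $u=b\tilde u$. Comparing norms yields $b=1$, a contradiction.

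Each nodal domain of $w$ is therefore invariant under both reflections. If $w(P)>0>w(P')$ for some $P,P'\in\partial B$, we would obtain disjoint arcs in $\overline B$ joining $P$ to $-P$ and $P'$ to $-P'$. This is impossible, so we may assume $w\le0$ on $\partial B$.

Lemma 2.3, with translations in the direction $-e_1$, now gives $w\le0$ in $B$. Since $\int_Bf(u)=\int_Bf(\tilde u)=0$, we conclude that $w\equiv0$.

Thus $u$ is odd in $x_1$, and it is positive for $x_1>0$ by monotonicity and the strong maximum principle. If $u,v$ are two such eigenfunctions, then $u^+-bv^-$ is an eigenfunction for some $b>0$, and Lemma 2.1 gives $u=bv$. ∎

Let $U$ be this eigenfunction, normalized by $U(e_1)=1$, and set

$$
g(\theta)=U(1,\theta),\qquad j=f(g'),\qquad\kappa=\mu|g|^p+gj'.
$$

By Hopf's lemma, $g>0$ on $(-\pi/2,\pi/2)$.

**Proposition 3.2.** *One has $U_\rho\ge0$ for $x_1>0$, and*

$$
(p-1)|\nabla U|^p+\mu|U|^p\le\mu.\tag{3.1}
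$$

*Moreover, $j$ is locally Lipschitz away from $\pm\pi/2$, and $0\le\kappa\le\mu$.*

*Proof.* The strong maximum principle gives $U_1>0$ in $R$. The function $\xi=-x\cdot\nabla U$ vanishes on the boundary of the right half-disc, and

$$
-\operatorname{div}(A\nabla\xi)-q\xi=-p\mu f(U)<0
$$

at the regular points inside it. It cannot be a multiple of $U_1$ on an open set, so Lemma 2.2 gives $\xi\le0$. In particular $|U|\le1$.

Let $P$ be the left side of (3.1). In $R$, put $n=\nabla U/|\nabla U|$ and let $\omega$ be its local argument. The equation gives

$$
\partial_nP=-p|\nabla U|^p\partial_{n^\perp}\omega,\qquad\partial_{n^\perp}P=p(p-1)|\nabla U|^p\partial_n\omega.
$$

Since $\operatorname{curl}\nabla\omega=0$, $P$ solves a locally uniformly elliptic equation in divergence form, without lower order terms. At regular boundary points, $P_\rho=-p(p-1)|\nabla U|^p<0$. So $P$ attains its maximum at a critical point of $U$, which proves (3.1).

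For $0\le\varphi\in C_c^\infty(-\pi/2,\pi/2)$, the function

$$
N(\rho)=\rho\int|\nabla U|^{p-2}U_\rho\varphi\,d\theta
$$

is nonnegative and vanishes at $\rho=1$. By the equation,

$$
0\ge N'(1)=\int(j\varphi'-\mu g^{p-1}\varphi)\,d\theta.
$$

Thus $j'\ge-\mu g^{p-1}$ in the sense of distributions.

For the opposite bound, we show that $-g'/g$ is nondecreasing on $(0,\pi/2)$. Otherwise there are $b>0$ and $\theta_1<\theta_2$ such that $\xi=-U_\theta-bU$ is positive at $(1,\theta_1)$ and negative at $(1,\theta_2)$. Let $D$ be the component of $\{\xi>0\}$ in the open quarter disc that is adjacent to the first point.

If $\xi$ vanished on $\partial D\cap B$, Lemma 2.2 would make it a positive multiple of $-U_\theta$ in $D$. Since $U>0$, the set $D$ would then be the whole quarter disc. But $\xi<0$ near the positive $x_1$-axis. Hence a simple arc on which $\xi>0$ joins $(1,\theta_1)$ to the positive $x_2$-axis.

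For small $\tau>0$, the eigenfunction $e^{b\tau}U(\rho,\theta+\tau)$ is at most $U$ on this arc and on the positive $x_2$-axis. It is larger than $U$ at $(1,\theta_2)$. This contradicts Lemma 2.3.

Writing $j=-f(-g'/g)g^{p-1}$, we obtain $gj'\le(p-1)|g'|^p$. The remaining assertions follow from (3.1) and symmetry. ∎

## 4. The averaging inequality

Extend $U$ by $U=g(\theta)$ for $\rho\ge1$. By Proposition 3.2, $t=U/g$ takes values in $[0,1]$. Define

$$
h=\mu|g|^p-|g'|^p,\qquad W=\int_0^{2\pi}h=\int_0^{2\pi}\kappa,\qquad\Theta=\int_0^\theta\kappa-j\,t^{p-1}U.
$$

The multivalued function $\Theta$ is locally Lipschitz away from the origin and increases by $W$ in one turn. Direct differentiation gives

$$
\begin{aligned}
\Theta_\theta&=\kappa(1-t^p)+\mu|U|^p+(p-1)t^p|g'|^p-pt^{p-1}jU_\theta,\\
\Theta_\rho&=-pt^{p-1}jU_\rho.
\end{aligned}\tag{4.1}
$$

For $\rho>1$ these reduce to $\Theta_\theta=h$ and $\Theta_\rho=0$. By Young's inequality, $F_0=\mathcal E[U]+\Theta_\theta$ satisfies

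$$
F_0\ge(1-\rho^p)|\nabla U|^p>0\ \text{ a.e. in }B,\qquad F_0=-(1-\rho^{-p})|g'|^p\ \text{ outside }B.\tag{4.2}
$$

*Proof of Theorem 1.2.* Suppose $\mu_p(\Omega)\ge\mu$. We choose the origin below, and put $M=|\Omega\setminus B|$ and $U^\tau=U(\rho,\theta-\tau)$. Since $J_B(U^\tau)=0$ and $|\Omega|=|B|$, (4.2) gives

$$
\int_0^{2\pi}J_\Omega(U^\tau)\,d\tau\le-\int_0^{2\pi}|g'|^p\,d\theta\int_{\Omega\setminus B}(1-\rho^{-p})\,dx\le-cM^2.\tag{4.3}
$$

Here $c>0$ is uniform for $p$ near $2$, because $g$ goes from $1$ to $-1$.

If $\Omega=-\Omega$, every $U^\tau$ satisfies the constraint in (2.1). Hence $M=0$, which proves part 1.

For part 2, the functions $U$ are uniformly Lipschitz as $p\to2$, by (3.1). Also $\limsup_{p\to 2}\mu_p(B)\le\mu_2(B)$. By lower semicontinuity, $U$ converges uniformly to the normalized eigenfunction $Z=G(\rho)\cos\theta$ for $p=2$, extended in the same way.

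Following [18], choose the origin so that $\int_\Omega Z^\tau=0$ for all $\tau$. Then

$$
I_\tau:=\int_\Omega f(U^\tau)=\int(1_\Omega-1_B)\big(f(U^\tau)-Z^\tau\big)=o(1)M,
$$

uniformly in $\Omega$ and $\tau$.

Let $s_\tau\in[-1,1]$ solve $\int_\Omega f(U^\tau-s_\tau)=0$. For $3/2\le p\le3$ we have $|I_\tau|\ge c|s_\tau|\int_\Omega|U^\tau|$, and the last integral is bounded below when $M\le1$. Thus $|s_\tau|\le CM$ in all cases. By convexity and (2.1),

$$
J_\Omega(U^\tau)\ge J_\Omega(U^\tau-s_\tau)-p\mu|s_\tau I_\tau|\ge-o(1)M^2.
$$

For $p$ close to $2$, (4.3) again forces $M=0$. ∎

## 5. The inequality for large $p$

In this section $c,C$ are absolute constants and $o(1)$ refers to $p\to\infty$. All estimates are uniform in $\Omega$ and in the other parameters. We write $a\lesssim b$ for $a\le p^{o(1)}b$, and call a quantity *negligible* if it is $O(e^{-cp^{1/10}})$. Set

$$
\eta=\frac{\log p}p,\qquad\sigma=p^{-9/10},\qquad\delta=p^{-1/20},\qquad\gamma=(\log p)^{-3/2},\qquad\Lambda=\gamma^{-1/2}.
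$$

Note that $e^{C\Lambda}=p^{o(1)}$ and $\gamma\log p\to0$. Finally, let $E=\int_B|\nabla U|^p=\mu\int_B|U|^p$.

### 5.1. Concentration of the eigenfunction

Testing (1.1) with $x_1$ gives $\mu\le Cp^{3/2}$. By (3.1), $|\nabla U|\le L:=(\mu/(p-1))^{1/p}$. Since $U(e_1)=1$ and $U=0$ on $\{x_1=0\}$, we obtain

$$
\mu\ge p-1,\qquad1\le L\le1+C\eta,\qquad|U|\le L|x_1|\ \text{ in }B,\qquad c/p\le E\le C\sqrt p.\tag{5.1}
$$

Hölder's inequality then bounds both $\mu\int_B|U|^{p-1}$ and $\int_B|\nabla U|^{p-2}$ by $(1+C\eta)E$.

**Lemma 5.1.** *For a suitable $C$, let $\Gamma=\{x\in B:|U-x_1|\le C\sigma,\ x_2^2\le C\sigma\}$.*

1. *$\Gamma$ contains $B\cap\{|U|\ge1-\sigma\}$, and $\int_{B\setminus\Gamma}|\nabla U|^p$ is negligible.*
2. *$\int_B|\nabla U|^{p-2}|\nabla U-e_1|^2\le C\sigma E$, and $\int_{B\cap\{|U|\ge1-s\}}|\nabla U|^p\le2sE$ for $0<s<1$.*
3. *$W=pE$, $\ \mu\int_0^{2\pi}|g|^p\le(1+C\eta)W$, and $\int_0^{2\pi}|g'|^p\le C\eta W$.*
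4. *The integral of $|g'|^p$ over $\{\sin^2\theta\ge C'\sigma\}$ is negligible, for a suitable $C'$.*

*Proof.* The inclusion in 1 follows from (5.1). Let $\phi$ be either $x_1$ or $|x+2e_1|-2$. Both are $1$-Lipschitz, and their difference is comparable to $x_2^2$.

On $\{|U|\ge1-\sigma\}$, the function $\xi=U-(1-\sigma)\phi$ satisfies $|\xi|\le C_0\sigma$. Testing (2.2) with $(\operatorname{sign}\xi)(|\xi|-C_0\sigma)^+$ shows that $\int_{\{|\xi|>C_0\sigma\}}z\cdot\nabla\xi$ is negligible. On the other hand,

$$
z\cdot\nabla\xi\ge|\nabla U|^{p-1}(|\nabla U|-1+\sigma)\ge\tfrac\sigma2|\nabla U|^p-2(1-\tfrac\sigma2)^{p-1}.
$$

Using both choices of $\phi$ proves 1.

Testing with $U-x_1$ gives $\int_Bz\cdot(\nabla U-e_1)\le C\sigma E$. The set $\{|\nabla U|<1-\sigma\}$ contributes negligibly. On its complement, the integrand is at least $|\nabla U|^{p-2}(\frac12|\nabla U-e_1|^2-\sigma)$. This proves the first bound in 2. The second follows by testing with $(\operatorname{sign}U)(|U|-1+s)^+$.

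The tensor $T=p\,z\otimes\nabla U-\mathcal E[U]I$ is a $C^1$ function of $(z,U)$, so it belongs to $W^{1,2}(B)$. It is divergence free and $T\nu=h\nu$ on $\partial B$. Hence

$$
\int_{\partial B}h\,Y\cdot\nu=\int_BT:DY
$$

for Lipschitz fields $Y$. The choice $Y=x$ gives $W=pE$. Moreover,

$$
\mu\int_{\partial B}|g|^p=\mu\int_B\operatorname{div}(x|U|^p)\le2E+pL\mu\int_B|U|^{p-1},
$$

which proves 3. For 4, take $Y=\chi(x_2)x$, with a cutoff $\chi$ that vanishes on $\Gamma$, and use 1. ∎

By Hölder's inequality, it follows that

$$
\int_0^{2\pi}|g'|^{p-2}\lesssim E,\qquad\int_0^{2\pi}|g'|^{p-1}\sin^4\theta\lesssim\sigma^2E.\tag{5.2}
$$

### 5.2. The trial functions

Let $k_0=1-\gamma$. For $|k|\le k_0$, consider the vector field

$$
V_k=(-x_2,\,x_1+k)=m\,\partial_\theta+k\sin\theta\,\partial_\rho,\qquad m=1+\frac{k\cos\theta}\rho.
$$

Define a weight $n$ by $n=m$ for $\rho\ge1$, and

$$
n=(1+k\cos\theta)\big(1+k(\rho^{-1}-1)\cos\theta\big)\qquad\text{for }1-4\delta\le\rho\le1.
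$$

We have $1+k\cos\theta\ge\max\{\gamma,\frac12\sin^2\theta\}$. So in this annulus

$$
\gamma/2\le m\le3,\qquad0\le n-m\le Ck^2(1-\rho),\qquad|\log n|+|\nabla\log n|\le C|k|\Lambda.\tag{5.3}
$$

Put $\lambda=n^{1/p}-1$ and $\lambda_\pm=(1\pm k)^{1/p}-1$. Let $l(x_1)$ be affine with $l(\pm1)=\pm\lambda_\pm$. Its slope is $\beta=(\lambda_++\lambda_-)/2$.

Choose a radial cutoff $\chi$, equal to $0$ for $\rho\le1-4\delta$ and to $1$ for $\rho\ge1-3\delta$, with $|\nabla\chi|\le C/\delta$. The trial functions are

$$
v_k=U+\psi,\qquad\psi=\chi\lambda U+(1-\chi)l.
$$

Thus $v_0=U$, $v_{-k}(-x)=-v_k(x)$, and $v_k=n^{1/p}U$ for $\rho\ge1-3\delta$. In this last region we set

$$
F_k=\mathcal E[v_k]+V_k\cdot\nabla\Theta.
$$

**Lemma 5.2.** *For large $p$ and $|k|\le k_0$,*

$$
J_B(v_k)\le-\tfrac15k^2E,\tag{5.4}
$$

$$
\int_{\{\rho>1\}}F_k^++\int_{\{1-3\delta<\rho<1\}}\big(F_k-m\kappa(1-t^p)\big)^-\le o(1)k^2E.\tag{5.5}
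$$

*Proof. Step 1: proof of (5.4).* We use (2.3) and the bound

$$
\mathcal B(\nabla U,\nabla U+\nabla\psi)\le p^2|\nabla\psi|^2(|\nabla U|+|\nabla\psi|)^{p-2}.
$$

Throughout $B$ we have $|\nabla\psi|\le C|k|\Lambda/(p\delta)$. Since $\Lambda/\delta=o(p^{1/10})$, the set $B\setminus\Gamma$ contributes $k^2$ times a negligible quantity.

A point of $\Gamma\cap\{\rho\ge1-4\delta\}$ is within $C\delta$ of $\pm e_1$, and there $|U\mp1|\le C\delta$. Hence $|\lambda U-l|\le C|k|\Lambda\delta/p$ and $|\nabla\psi|\le C|k|\Lambda/p$. By Lemma 5.1, this region contributes $\lesssim\delta k^2E$.

For $\rho<1-4\delta$ we have $\nabla\psi=\beta e_1$, with $p|\beta|\le C|k|\Lambda$. Put $b(s)=(1+s)^p-1-ps$. Use Taylor's formula and the identity

$$
\nabla U+s\beta e_1=(1+s\beta)\nabla U+s\beta(e_1-\nabla U).
$$

Where $|\nabla U|\ge1/2$, they give

$$
\mathcal B(\nabla U,\nabla U+\beta e_1)\le b(\beta)|\nabla U|^{p-2}\big(1+p^{o(1)}|\nabla U-e_1|\big).
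$$

The remaining points contribute negligibly, again with a factor $k^2$. Since $b(\beta)\lesssim k^2$, Lemma 5.1 bounds the first integral in (2.3) by $Eb(\beta)+o(1)k^2E$.

On $B\cap\{\pm U\ge1-\sigma\}$ we have $\mathcal B(U,U+\psi)=|U|^pb(\lambda)$ and $|\lambda-\lambda_\pm|\lesssim|k|\sqrt\sigma/p$. Up to a negligible error, each of these two sets carries half of $\mu\int_B|U|^p$. Therefore

$$
\frac{J_B(v_k)}E\le b(\beta)-\frac{b(\lambda_+)+b(\lambda_-)}2+o(1)k^2=(1+\beta)^p-1+o(1)k^2.
$$

Now $(1+\beta)^p$ is the power mean of order $1/p$ of the numbers $1\pm k$. It is at most their mean of order $1/2$, which is $(1+\sqrt{1-k^2})/2\le1-k^2/4$. This proves (5.4).

*Step 2: the exterior.* Here $F_k=|\nabla v_k|^p-m|g'|^p$, and $|\nabla v_k|\le m^{1/p}a/\rho$, where

$$
a(\theta)=\Big[\big(|g'|+2|k|\Lambda/p\big)^2+\big(k/(\gamma p)\big)^2\Big]^{1/2}.
$$

We have $a-|g'|\lesssim|k|/p$. Distinguishing whether $|g'|\ge1/2$, we also get $a^{p-2}\lesssim|g'|^{p-2}+(2/3)^p$. The mean value theorem gives

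$$
\int_1^\infty\big((a/\rho)^p-|g'|^p\big)^+\rho\,d\rho\le p\,(a-|g'|)^2a^{p-2}.
$$

By (5.2), the first integral in (5.5) is $\lesssim k^2E/p$.

*Step 3: the annulus.* Put

$$
d=1-\rho,\qquad G=t|g'|,\qquad\omega=\frac{k^2\sin^2\theta}{2m^2},\qquad\epsilon=\frac{C|k|\Lambda}p,\qquad N=(|\nabla U|-\epsilon)^+.
$$

By (5.3), $|\nabla v_k|^p\ge mN^p$. Also

$$
|V_k\cdot\nabla U|\le m|\nabla U|\sqrt{\rho^2+2\omega}\le m|\nabla U|(1-d/2+\omega).
$$

It follows from (4.1) that

$$
F_k-m\kappa(1-t^p)\ge mH-(n-m)\mu|U|^p,
$$

$$
H=N^p+(p-1)G^p-pG^{p-1}(1-d/2+\omega)(N+\epsilon).
$$

The integral of $(n-m)\mu|U|^p$ is at most $Ck^2\sigma E$. To estimate $H$, use

$$
N^p+(p-1)G^p-pG^{p-1}N\ge pG^{p-1}(G/2-N)^+,\qquad(G/2-N)^++Nd/4\ge Gd/8.
$$

Let $\bar\epsilon=\epsilon\sup(1+\omega)\lesssim|k|/p$ and $\bar\omega=2k^2\sin^2\theta/\gamma^2\ge\omega$. Then

$$
H^-\le pG^{p-1}\big[(\bar\epsilon-Gd/8)^++2(\bar\omega-d/4)^+\big].
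$$

Since $G\le|g'|$, the first term on the right is at most $p\bar\epsilon\min\{|g'|,8\bar\epsilon/d\}^{p-1}$. Integrating first in $d$ and then using (5.2), we obtain

$$
\int H^-\le Cp\int_0^{2\pi}\big(\bar\epsilon^2|g'|^{p-2}+\bar\omega^2|g'|^{p-1}\big)d\theta\lesssim(p^{-1}+p\sigma^2)k^2E.
$$

This proves (5.5). ∎

### 5.3. An inequality for each position of the disc

From now on we assume, for a contradiction, that $\mu_p(\Omega)\ge\mu$ and that $\Omega$ is not a disc.

**Lemma 5.3.** *After translating $\Omega$, there is a compact convex set $Q$ such that*

$$
|\Omega\setminus Q|\le p^{-9},\qquad\operatorname{diam}Q\le2+C\eta,\qquad B_{1-C\sqrt\eta}\subset Q\subset B_{1+C\sqrt\eta}.
$$

*Proof.* For a unit vector $e$, let $s(e)$ be the least $s$ such that $|\Omega\cap\{x\cdot e>s\}|\le p^{-10}$. Apply (2.1) to $x\cdot e$ minus a suitable constant. This gives

$$
\pi\ge\mu p^{-10}\big(\tfrac12(s(e)+s(-e))^+\big)^p,
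$$

so $s(e)+s(-e)\le2+C\eta$.

Let $Q$ be the intersection of the half-planes $\{x\cdot e\le s(e)\}$ over $2\lfloor p/2\rfloor$ equally spaced directions. The first two properties follow.

The perimeter $P$ of $Q$ is at most $\pi\operatorname{diam}Q$, so $P^2-4\pi|Q|\le C\eta$. By Bonnesen's inequality [6], $\partial Q$ lies between two concentric circles whose radii differ by at most $\big((P^2-4\pi|Q|)/4\pi\big)^{1/2}$. This gives the last property. ∎

Let $K=B_{1-2\delta}$. For $|y|\le\delta$ and a unit vector $e$, introduce the coordinates

$$
X=\big((x-y)\cdot e,\ (x-y)\cdot e^\perp\big),
$$

and define

$$
\mathcal D(y,e,k)=\int_{\mathbb R^2\setminus K}\big(1_\Omega-1_{B+y}\big)(V_k\cdot\nabla\Theta)(X)\,dx-\frac W{4\pi}|K\setminus\Omega|.
$$

This function is continuous, affine in $k$, and satisfies $\mathcal D(y,-e,-k)=\mathcal D(y,e,k)$. Put $\varepsilon=p^{-2/5}$.

**Proposition 5.4.** *For large $p$ and every $(y,e)$, there is $k\in[-k_0,k_0]$ with $\mathcal D(y,e,k)<0$. If $\pm y\cdot e\ge\varepsilon/2$, one may take $k=\pm k_0$.*

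*Proof.* We work in the coordinates $X$, in which $B+y$ becomes $B$. The set $K$ lies in $\{\rho\le1-\delta\}$, and its complement lies in $\{\rho\ge1-3\delta\}$. By definition,

$$
\mathcal D=J_B(v_k)-J_\Omega(v_k)+\int_{\Omega\setminus B}F_k-\int_{B\setminus(\Omega\cup K)}F_k-\int_{K\setminus\Omega}\Big(\mathcal E[v_k]+\frac W{4\pi}\Big).\tag{5.6}
$$

The last integrand is positive, because $\mu|v_k|^p$ is negligible on $K$. Lemma 5.2 therefore gives

$$
\mathcal D\le-\tfrac16k^2E-J_\Omega(v_k)-\int_{B\setminus(\Omega\cup K)}m\kappa(1-t^p).\tag{5.7}
$$

Suppose that $I(k)=\int_\Omega f(v_k)$ vanishes for some $k$. Then $J_\Omega(v_k)\ge0$. If $k\neq0$, (5.7) gives $\mathcal D<0$. If $k=0$, the same follows from (5.6) and (4.2), since $|B\setminus\Omega|>0$.

If $I$ has no zero, then $I(k_0)<0$ or $I(-k_0)>0$. By symmetry, it remains to prove that $\mathcal D(y,e,k_0)<0$ whenever $I(k_0)<0$ or $y\cdot e\ge\varepsilon/2$. Put

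$$
v=v_{k_0},\qquad M_\pm=\frac\mu E\int_\Omega(v^\pm)^p,\qquad\ell=1-\max_QX_1,\qquad\ell_0=\eta(\log p)^{1/4}.
$$

Lemma 5.3 gives $\ell\le2\delta$ and $X_1\ge-1-\ell-C\eta$ on $Q$. It also gives $\ell\ge\ell_0$ when $y\cdot e\ge\varepsilon/2$.

By (5.1), there is $C_1$ such that $\mu|v|^p\le p^{-10}$ outside the two regions

$$
\Pi_\pm=\{\pm\min\{\rho,1\}\cos\theta\ge1-C_1\eta\}.
$$

The set $\Omega\setminus Q$ contributes $o(1)$ to $M_\pm$. On $\Pi_-\cap Q$ we have $\rho\le1+\ell^++C\eta$, and hence $n\le2\gamma$. By Lemma 5.1,

$$
M_-\le C\gamma\big(1+p\ell^++p\eta\big)+o(1)=C\gamma p\ell^++o(1).\tag{5.8}
$$

*Case 1: $\ell<\ell_0$.* Then $I(k_0)<0$, and $M_-=o(1)$ by (5.8). Since $|v|\le2$ and $|v|^{p-1}\le2|v|^p+2^{1-p}$, the inequality $I(k_0)<0$ gives $M_+\le4M_-+o(1)$. Thus $J_\Omega(v)\ge-o(1)E$, and (5.7) yields $\mathcal D<0$.

*Case 2: $\ell\ge\ell_0$.* Now $Q$ does not meet $\Pi_+$, so $M_+=o(1)$. Integration by parts and Lemma 5.1 give

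$$
\int_0^{2\pi}\kappa(1-|g|)\le\mu\int_0^{2\pi}|g|^p(1-|g|)+\int_0^{2\pi}|g'|^p\le C\eta W.
$$

Since $\eta/\ell=o(1)$, the integral of $\kappa$ over $\{g\ge1-\ell/8\}$ is at least $W/4$. Consider

$$
\Sigma=\{g(\theta)\ge1-\ell/8,\ \ 1-\ell/2<\rho<1-\ell/4\}.
$$

By (5.1), on $\Sigma$ we have $X_1>1-\ell$, $t^p\le1/2$ and $m\ge1$. In particular, $\Sigma$ is disjoint from $Q$, and it is also disjoint from $K$. As $\kappa\le\mu$, the last integral in (5.7) is at least

$$
\frac12\Big(\int_\Sigma\kappa-\mu p^{-9}\Big)\ge cpE\ell.
$$

Together with (5.8), this gives

$$
\mathcal D/E\le-\tfrac16k_0^2+o(1)+(C\gamma-c)p\ell<0.\qquad∎
$$

### 5.4. Moving the centre

*Proof of Theorem 1.1.* Let $e=e(\tau)=(\cos\tau,\sin\tau)$, and consider the centres $y=ae+be^\perp$ with $|a|\le\varepsilon$ and $|b|\le\delta/2$.

Since $\mathcal D$ is continuous and affine in $k$, Proposition 5.4 and a partition of unity give a continuous function $k(\tau,a,b)\in[-k_0,k_0]$ such that

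$$
\mathcal D\big(y,e,k(\tau,a,b)\big)<0,\qquad k(\tau,\pm\varepsilon,b)=\pm k_0.\tag{5.9}
$$

Averaging it with $-k(\tau+\pi,-a,-b)$, we may also assume that $k(\tau+\pi,-a,-b)=-k(\tau,a,b)$.

*Step 1: the curve of centres.* We claim that there is $a\in C^2(\mathbb R)$ with $|a|\le\varepsilon$, $|a'|\le\delta/2$, and

$$
a''+a=k(\tau,a,a'),\qquad a(\tau+\pi)=-a(\tau).\tag{5.10}
$$

Let $[a]$ and $[a']$ be the truncations to $[-\varepsilon,\varepsilon]$ and $[-\delta/2,\delta/2]$. Schauder's theorem gives a $\pi$-antiperiodic solution of

$$
a''-a=k(\tau,[a],[a'])-2[a].
$$

At a maximum with $a>\varepsilon$ we would have $a''=a-2\varepsilon+k_0>0$. Thus $|a|\le\varepsilon$. It follows that $|a''|\le2$ and $|a'|\le C\sqrt\varepsilon<\delta/2$, proving the claim.

Put $y(\tau)=ae+a'e^\perp$ and $k(\tau)=a''+a$. Then $y'=ke^\perp$. Since $a$ has mean zero, Wirtinger's inequality shows that the signed area of this closed curve is

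$$
\mathcal A=\frac12\int_0^{2\pi}y\times y'\,d\tau=\frac12\int_0^{2\pi}(a^2-a'^2)\,d\tau\le0.\tag{5.11}
$$

*Step 2: the average of $\mathcal D$.* For fixed $x$, the moving coordinates satisfy $X_1'=X_2$ and $X_2'=-X_1-k$. That is, $X'=-V_k(X)$. If $x\notin K$, then $X(\tau)$ winds once clockwise around the origin. Therefore

$$
\int_0^{2\pi}(V_k\cdot\nabla\Theta)(X(\tau))\,d\tau=W\qquad\text{for a.e. }x\notin K.\tag{5.12}
$$

Let $D$ be a large disc centred at the origin. For fixed $\theta$, the map $(\rho,\tau)\mapsto y(\tau)+\rho\,e(\tau+\theta)$ has Jacobian $\rho+k\cos\theta=\rho m$. Its restriction to $\rho=1$ is a closed curve of signed area

$$
\pi+\mathcal A+\cos\theta\int_0^{2\pi}k\,d\tau=\pi+\mathcal A.
$$

Since $V_k\cdot\nabla\Theta=mh(\theta)$ for $\rho>1$, Green's formula gives

$$
\int_0^{2\pi}\!\!\int_{D\setminus(B+y)}(V_k\cdot\nabla\Theta)(X)\,dx\,d\tau=W\big(|D|-\pi-\mathcal A\big).
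$$

Subtract this from the integral of (5.12) over $D\setminus K$. We obtain

$$
\int_0^{2\pi}\!\!\int_{(B+y)\setminus K}(V_k\cdot\nabla\Theta)(X)\,dx\,d\tau=W\big(\pi+\mathcal A-|K|\big).
$$

Finally, integrate (5.12) over $\Omega\setminus K$ and use $|\Omega|=\pi$. By (5.11),

$$
\int_0^{2\pi}\mathcal D\big(y(\tau),e(\tau),k(\tau)\big)\,d\tau=W\Big(\tfrac12|K\setminus\Omega|-\mathcal A\Big)\ge0.
$$

This contradicts (5.9). Hence, for large $p$, the inequality $\mu_p(\Omega)\ge\mu$ forces $\Omega$ to be a disc. ∎

## 6. Some consequences

Let $\lambda_p(\Omega)$ be the first Dirichlet eigenvalue of the $p$-Laplacian. The inequality $\mu_p(\Omega)<\lambda_p(\Omega)$ was proved in [7] for convex sets. In the plane, convexity can now be removed in the ranges above.

**Corollary 6.1.** *Under the assumptions of Theorem 1.1 or Theorem 1.2, one has $\mu_p(\Omega)<\lambda_p(\Omega)$. Moreover, no nodal domain of a minimizer of (1.1) is compactly contained in $\Omega$.*

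*Proof.* By (1.2), [7] and the Faber–Krahn inequality,

$$
\mu_p(\Omega)\le\mu_p(\Omega^\sharp)<\lambda_p(\Omega^\sharp)\le\lambda_p(\Omega).
$$

The restriction of a minimizer to a compactly contained nodal domain would belong to $W^{1,p}_0(\Omega)$ and have Rayleigh quotient $\mu_p(\Omega)$, which is impossible. ∎

## References

1. G. Alessandrini, Strong unique continuation for general elliptic equations in 2D, *J. Math. Anal. Appl.* 386 (2012); arXiv:1004.4527.
2. V. Amato, A. L. Masiello, C. Nitsch, C. Trombetti, On the second eigenvalue of the infinity Laplacian with Robin boundary conditions, arXiv:2410.13356.
3. T. V. Anoop, P. Drábek, S. Sasi, On the structure of the second eigenfunctions of the $p$-Laplacian on a ball, *Proc. Amer. Math. Soc.* 144 (2016).
4. T. Bartsch, T. Weth, M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, *J. Anal. Math.* 96 (2005).
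5. V. Bobkov, S. Kolonitskii, On a property of the nodal set of least energy sign-changing solutions for quasilinear elliptic equations, arXiv:1707.02816.
6. T. Bonnesen, Über das isoperimetrische Defizit ebener Figuren, *Math. Ann.* 91 (1924).
7. L. Brasco, C. Nitsch, C. Trombetti, An inequality à la Szegő–Weinberger for the $p$-Laplacian on convex sets, *Commun. Contemp. Math.* 18 (2016); arXiv:1407.7422.
8. A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, *Arch. Ration. Mech. Anal.* 229 (2018).
9. L. Damascelli, B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, *J. Differential Equations* 206 (2004).
10. L. Esposito, V. Ferone, B. Kawohl, C. Nitsch, C. Trombetti, The longest shortest fence and sharp Poincaré–Sobolev inequalities, *Arch. Ration. Mech. Anal.* 206 (2012).
11. L. Esposito, B. Kawohl, C. Nitsch, C. Trombetti, The Neumann eigenvalue problem for the $\infty$-Laplacian, arXiv:1405.3535.
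12. B. Kawohl, J. Horák, On the geometry of the $p$-Laplacian operator, arXiv:1604.07675.
13. G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988).
14. J. D. Rossi, N. Saintier, On the first nontrivial eigenvalue of the $\infty$-Laplacian with Neumann boundary conditions, *Houston J. Math.* 42 (2016).
15. G. Szegő, Inequalities for certain eigenvalues of a membrane of given area, *J. Rational Mech. Anal.* 3 (1954).
16. D. Valtorta, Sharp estimate on the first eigenvalue of the $p$-Laplacian, *Nonlinear Anal.* 75 (2012).
17. J. L. Vázquez, A strong maximum principle for some quasilinear elliptic equations, *Appl. Math. Optim.* 12 (1984).
18. H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, *J. Rational Mech. Anal.* 5 (1956).
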